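# Clifford Matrices and the Entanglement Cost of $d$-Computable States

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every linear space of $d$-computable $N\times N$ matrices with a nonzero concurrence form lies in the span of a family of Clifford matrices, and we find the largest possible dimension. For mixed states on such a span with at least five generators, we study the entanglement cost. If the generalized concurrence vanishes, the cost equals the entanglement of formation, $\log_2(N/2)$ ebits. Otherwise it is strictly larger than this value. For all these states and all $N$, cost and formation differ by less than $1/8$ ebit.

## 1 Introduction

Entanglement is consumed in many tasks of quantum information, so it is important to know how much of it is needed to prepare a given state. The entanglement of formation $E_F$ [1] is the least average entanglement of a pure-state decomposition. For two qubits it is given by Wootters' formula [2]. The number of singlets actually needed per copy is the entanglement cost [3],
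$$E_C(\rho)=\lim_{k\to\infty}\frac1k E_F(\rho^{\otimes k})\le E_F(\rho).$$
Since $E_F$ is not additive in general [4], a formula for $E_F$ does not determine the cost.

The equality $E_C=E_F$ was first proved for entanglement-breaking subspaces [5] and some antisymmetric states [6]. Recently it has been obtained for two qubits [7, 8], for a qubit paired with any system [9], and for states of rank two or whose supports contain only vectors of Schmidt rank at most two [10]. A manuscript of X. Wang [11], known to us only through [10], gives the cost of one ebit for the antisymmetric Werner state.

We write a pure state as $\psi=\sum a_{ij}e_i\otimes e_j$ with coefficient matrix $A=(a_{ij})$, so that its reduced state is $AA^\dagger$. Following [12, 13], we call a linear space $\mathcal V$ of complex $N\times N$ matrices *$d$-computable* if, for some quadratic form $[A]$ on $\mathcal V$,
$$\det(\lambda I-AA^\dagger)=\big(\lambda^2-s(A)\lambda+|[A]|^2\big)^{N/2},\qquad s(A)=\tfrac2N\operatorname{Tr}AA^\dagger . \tag{1}$$
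A normalized $A\in\mathcal V$ has generalized concurrence $d=N|[A]|$ and entanglement $\ln(N/2)+W(d)$, where
$$W(d)=h\Big(\frac{1+\sqrt{1-d^2}}2\Big),\qquad h(x)=-x\ln x-(1-x)\ln(1-x).$$
The function $W$ is increasing and convex [2]. We use natural logarithms, so one ebit is $\ln2$.

Fei and Li-Jost [13] constructed such spaces of dimension $2\nu+1$ for $N=2^\nu$, $\nu\ge2$. They gave a formula of Wootters' type for the entanglement of formation of the mixed states on them. The vectors in these spaces have Schmidt rank at least $N/2$, so the low-rank results above do not determine their cost in general.

In this paper we describe all $d$-computable spaces with $[\,\cdot\,]\not\equiv0$. For every state $\rho$ on such a space of dimension at least five, we then prove
$$E_C(\rho)=E_F(\rho)=\ln\frac N2\quad\text{if } d(\rho)=0,\qquad\quad E_F(\rho)-E_C(\rho)<\frac{\ln2}{8}\quad\text{always}.$$
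The first case covers a convex set of states with nonempty interior in each Clifford space. For $N=4$ these spaces consist of antisymmetric matrices, up to local unitaries, and this case follows from [11]. For larger $N$ it is new to our knowledge. We do not prove that $E_C=E_F$ when $0<d(\rho)<1$.

The main step is a fourth-moment inequality for Clifford matrices with matrix coefficients (Lemma 3). Bounding the cost through the purity is the approach of [14, 11]. Fourth moments of fermionic sums with matrix coefficients appear in [15]. The passage from norms to entropy goes back to Gross [16] and was used for isotropic states in [7].

## 2 Entanglement cost for a class of high dimensional quantum states

Let $\tau$ be the normalized trace on any matrix algebra, and put $\|X\|_p=(\tau|X|^p)^{1/p}$. A *Clifford family* is a set of unitary $N\times N$ matrices $\Gamma_1,\dots,\Gamma_n$ with
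$$\Gamma_i\Gamma_j^\dagger+\Gamma_j\Gamma_i^\dagger=\Gamma_i^\dagger\Gamma_j+\Gamma_j^\dagger\Gamma_i=2\delta_{ij}I. \tag{2}$$
Its complex span is a *Clifford space*. These are the Cartan factors of type IV [17]. We write $\Gamma(z)=\sum z_i\Gamma_i$ for $z\in\mathbb C^n$.

**Lemma 1.** If $n\ge3$, then $\tau(\Gamma_i\Gamma_j^\dagger)=\delta_{ij}$, and $\Gamma(z)\Gamma(z)^\dagger$ has the eigenvalues $|z|^2\pm\sqrt{|z|^4-|z^tz|^2}$, each $N/2$ times. If $n\ge5$, then also
$$\tau(\Gamma_i\Gamma_j^\dagger\Gamma_k\Gamma_l^\dagger)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}. \tag{3}$$

*Proof.* The $n+1$ matrices
$$\gamma_0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad \gamma_i=\begin{pmatrix}0&\Gamma_i\\ \Gamma_i^\dagger&0\end{pmatrix}$$
are anticommuting involutions. A product of some, but not all, of them anticommutes with one of them, and so it is traceless. The two traces in the lemma equal $\tau((I+\gamma_0)\gamma_i\gamma_j)$ and $\tau((I+\gamma_0)\gamma_i\gamma_j\gamma_k\gamma_l)$, which gives both formulas.

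Up to a phase, $z=a+ib$ with real orthogonal vectors $a,b$. Then
$$\Gamma(z)\Gamma(z)^\dagger=|z|^2I+2i\,\Gamma(b)\Gamma(a)^\dagger .$$
The last term is traceless, and its square is $4|a|^2|b|^2I=(|z|^4-|z^tz|^2)I$. ∎

**Theorem 1.** Every Clifford space with $n\ge3$ is $d$-computable, with $[\Gamma(z)]=z^tz$. Conversely, every $d$-computable space with $[\,\cdot\,]\not\equiv0$ is contained in a Clifford space of matrices of the same size. If $N=2^\nu m$ with $m$ odd and $\nu\ge1$, the largest dimension of such a space is $2\nu+2$.

*Proof.* The first statement is Lemma 1. For the converse, since $AA^\dagger$ is Hermitian, (1) gives
$$|[A]|^2I=s(A)AA^\dagger-(AA^\dagger)^2 .$$
This is a polynomial identity in the coordinates of $A$ and their conjugates, which may be treated as independent variables. Hence, for all $A,B\in\mathcal V$,
$$[A]\,\overline{[B]}\,I=A\big(2\tau(AB^\dagger)B^\dagger-B^\dagger AB^\dagger\big).$$
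Fix $B$ with $[B]=1$, and denote the expression in the large parentheses by $\tilde A^\dagger$. The map $A\mapsto\tilde A$ is antilinear. When $[A]\ne0$ we have $\tilde A^\dagger=[A]A^{-1}$, so
$$\tilde A^\dagger A=[A]I,\qquad \tilde A^\dagger\tilde A=|[A]|^2(A^\dagger A)^{-1}=s(A)I-A^\dagger A .$$
By continuity, $\tilde A^\dagger A=[A]I$ and $\tilde A^\dagger\tilde A=s(A)I-A^\dagger A$ on all of $\mathcal V$. Therefore
$$(A+\tilde A)^\dagger(A+\tilde A)=\big(s(A)+2\operatorname{Re}[A]\big)I .$$
The matrices $A+\tilde A$ thus form a real vector space of multiples of unitaries. By polarization, a basis of it that is orthonormal for $\operatorname{Re}\tau(X^\dagger Y)$ satisfies (2). This space also contains $i(A-\tilde A)$, so its complex span contains $\mathcal V$.

The remaining count is the complex Hurwitz–Radon bound [18]. The $n-1$ matrices $\Gamma_1^\dagger\Gamma_j$, $j\ge2$, anticommute and square to $-I$. Hence $2^{\lfloor(n-1)/2\rfloor}$ divides $N$, and $n\le2\nu+2$. Equality is attained by $I$ and $i\eta_j\otimes I_m$, where $\eta_1,\dots,\eta_{2\nu+1}$ are anticommuting Hermitian involutions of size $2^\nu$. ∎

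From now on we fix a Clifford space with $n\ge3$. We identify a unit vector $z\in\mathbb C^n$ with the bipartite state whose coefficient matrix is $\Gamma(z)/\sqrt N$. Its generalized concurrence is $|z^tz|$. A mixed state on the space is then an $n\times n$ density matrix $\rho$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the square roots of the eigenvalues of $\rho\bar\rho$, and set
$$d(\rho)=\max\Big\{0,\ \sigma_1-\sum_{j\ge2}\sigma_j\Big\}.$$
Write $\rho=VV^\dagger$, where $V$ has $r=\operatorname{rank}\rho$ columns. The singular values of $V^tV$ are $\sigma_1,\dots,\sigma_r$. By Takagi's factorization, after multiplying $V$ on the right by a unitary, its columns satisfy
$$\rho=\sum_i v_iv_i^\dagger,\qquad v_i^tv_j=\sigma_i\delta_{ij}. \tag{4}$$

Let $\mathcal H_n$ be the set of Hermitian $n\times n$ matrices $H$ that have exactly one positive eigenvalue, counted with multiplicity, and satisfy
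$$H\bar H=I,\qquad z^\dagger Hz\le|z^tz|\quad\text{for all }z.$$
Since $H^{-1}=H^t$ has the same spectrum as $H$, the positive eigenvalue equals $1$. All other eigenvalues are negative. Part (i) of the next lemma is Wootters' construction [2], in the generality of [19].

**Lemma 2.** (i) The state $\rho$ has a decomposition in which every member has generalized concurrence $d(\rho)$.

(ii) We have $\ \sigma_1-\sum_{j\ge2}\sigma_j\le\sup_{H\in\mathcal H_n}\operatorname{Tr}\rho H\le d(\rho)$.

*Proof.* (i) If $d(\rho)=0$, choose phases with $\sum e^{2i\theta_j}\sigma_j=0$. The vectors $2^{-r/2}\sum_j\pm e^{i\theta_j}v_j$, over all choices of signs, form the required decomposition.

If $d=d(\rho)>0$, put $Y=(v_1,iv_2,\dots,iv_r)$. The real symmetric matrix $Y^tY-d\operatorname{Re}Y^\dagger Y$ is traceless, so conjugation by some real orthogonal $Q$ makes its diagonal vanish. The columns $z$ of $YQ$ decompose $\rho$ and satisfy $z^tz=d|z|^2$.

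(ii) The upper bound follows from (i). For $\rho>0$, put $\Sigma=\operatorname{diag}(\sigma_i)$ and $O=V\Sigma^{-1/2}$. Then $O^tO=I$ and $\rho=O\Sigma O^\dagger$. Let
$$H=\bar OJO^t,\qquad J=\operatorname{diag}(1,-1,\dots,-1).$$
This matrix is congruent to $J$ and satisfies $H\bar H=I$. With $y=O^tz$ we have $z^\dagger Hz=y^\dagger Jy\le|y^ty|=|z^tz|$. So $H\in\mathcal H_n$, and $\operatorname{Tr}\rho H=\operatorname{Tr}\Sigma J$.

For singular $\rho$, apply this to $\rho+\varepsilon I$, use $\operatorname{Tr}H\le1$, and let $\varepsilon\to0$. ∎

By (ii), every decomposition of $\rho$ has average concurrence at least $d(\rho)$. Together with (i) and the convexity of $W$, this gives
$$E_F(\rho)=\ln(N/2)+W(d(\rho)). \tag{5}$$
This is the formula of [12, 13], now on all Clifford spaces. The maximum with zero in $d(\rho)$ is not written in [13], but it is needed, for instance at $\rho=I/n$.

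We now turn to several copies.

**Lemma 3.** Let $n\ge5$. Let $F$ be a linear map from a finite-dimensional Hilbert space $\mathcal K$ into a matrix algebra, with $\|F(w)\|_4\le|w|$ for all $w$. If the unit vector $\xi\in\mathbb C^n\otimes\mathcal K$ has reduced state $\rho$ on $\mathbb C^n$, then
$$\|(\Gamma\otimes F)\xi\|_4^4\le2-\sigma_1^2 .$$

*Proof.* We may write $\xi=\sum v_i\otimes w_i$ with orthonormal $w_i$ and with $v_i$ as in (4). Put $X_i=F(w_i)$ and $X_u=\sum u_iX_i$, so that $\|X_u\|_4\le|u|$. The Gram matrix $G_{ij}=v_i^\dagger v_j$ has trace one.

On Hermitian $r\times r$ matrices define a seminorm $q$ by
$$2q(M)^2=\Big\|\sum M_{ji}X_iX_j^\dagger\Big\|_2^2+\Big\|\sum M_{ji}X_j^\dagger X_i\Big\|_2^2 .$$
Then $q(\bar uu^t)=\|X_u\|_4^2\le|u|^2$, and hence $q(M)\le\operatorname{Tr}M$ for $M\ge0$. From (3) and (4),
$$\|(\Gamma\otimes F)\xi\|_4^4=2q(G)^2-\sum_{i,j}\sigma_i\sigma_jt_{ij},\qquad t_{ij}=\tau(X_iX_j^\dagger X_iX_j^\dagger). \tag{6}$$
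Put $e=\sum_{i<j}\sigma_i\sigma_j$ and $x=\|X_1\|_4^2\le1$. We estimate $q(G)$ in two ways, and then the last sum.

First, let $u$ be a circular complex Gaussian vector with $\mathbb E\,\bar u_ju_i=G_{ji}$. Wick's formula gives
$$2q(G)^2=\mathbb E\|X_u\|_4^4\le\mathbb E|u|^4=1+\operatorname{Tr}G^2=2-2\sum_{i<j}|v_i\wedge v_j|^2 .$$
Since $|v_i\wedge v_j|^2\ge|(v_i\wedge v_j)^t(v_i\wedge v_j)|=\sigma_i\sigma_j$, we obtain
$$q(G)^2\le1-e. \tag{7}$$

Second, $|v_1|\le1$, so every vector $u$ satisfies
$$u^\dagger Gu=|Vu|^2\ge|v_1^tVu|^2=\sigma_1^2|u_1|^2 .$$
Thus $G-\sigma_1^2E_{11}\ge0$, where $E_{11}$ is the matrix unit. The triangle inequality gives $q(G)\le\sigma_1^2x+(1-\sigma_1^2)$. Squaring, and using $2-\sigma_1^2(1-x)\ge1+x$, we get
$$q(G)^2\le1-\sigma_1^2(1-x^2). \tag{8}$$

Third, let $i\ne j$ and choose $|\zeta|=1$ with $\bar\zeta^2t_{ij}=|t_{ij}|$. Then
$$4\ge\frac12\sum_\pm\|X_i\pm\zeta X_j\|_4^4=\big(\|X_i\|_4^4+\|X_j\|_4^4\big)+2\|X_iX_j^\dagger\|_2^2+2\|X_j^\dagger X_i\|_2^2+2|t_{ij}| .$$
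By Hölder's inequality, each of the four terms on the right is at least $2|t_{ij}|$. Hence $|t_{ij}|\le\frac12$. Since $t_{ii}\ge0$ and $t_{11}=x^2$,
$$-\sum_{i,j}\sigma_i\sigma_jt_{ij}\le e-\sigma_1^2x^2. \tag{9}$$
The right-hand sides of (7), (8) and (9) add up to $2-\sigma_1^2$. By (6) this proves the lemma. ∎

**Lemma 4.** Let $n\ge5$. For $a=1,\dots,k$ take $H_a\in\mathcal H_n$ and $0\le\beta_a\le\frac12$, and put $T_a=(I-\beta_aH_a)^{-1/2}$ and $T=T_1\otimes\dots\otimes T_k$. Then every unit vector $\xi\in(\mathbb C^n)^{\otimes k}$ satisfies
$$\|\Gamma^{\otimes k}T\xi\|_4^4\le m_k:=\prod_{a=1}^k\frac2{1-2\beta_a^2}.$$

*Proof.* We use induction, the case $k=0$ being trivial. By the induction hypothesis, Lemma 3 applies to
$$F=m_{k-1}^{-1/4}\,\Gamma^{\otimes(k-1)}(T_1\otimes\dots\otimes T_{k-1}),$$
with the $k$th factor in the role of $\mathbb C^n$.

Let $(I\otimes T_k)\xi$ have reduced matrix $c\rho'$ on that factor, where $\rho'$ is a state. Put $y=\operatorname{Tr}\rho'H_k$ and $\beta=\beta_k$. Since $|\xi|=1$, we have $c(1-\beta y)=1$. By Lemma 2, $y\le\sigma_1(\rho')$. Hence
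$$\|\Gamma^{\otimes k}T\xi\|_4^4\le m_{k-1}\,\frac{2-\max(y,0)^2}{(1-\beta y)^2}.$$
For $y\le0$ the fraction is at most $2$. For $y>0$ it is at most $2/(1-2\beta^2)$, because
$$2(1-\beta y)^2-(2-y^2)(1-2\beta^2)=(y-2\beta)^2\ge0 .$$
∎

Define
$$L(d)=\max_{0\le\beta\le1/2}\big[\ln(1-2\beta^2)-2d\ln(1-\beta)\big].$$
Then $L(0)=0$. For $d>0$ we have $L(d)>0$, since the bracket vanishes at $\beta=0$ and has slope $2d$ there.

**Theorem 2.** Let $n\ge5$, and let $\Omega$ be any state of $k$ pairs whose marginals $\rho_1,\dots,\rho_k$ are supported on the Clifford space. Then
$$E_F(\Omega)\ge k\ln\frac N2+\sum_{a=1}^kL(d(\rho_a)).$$

*Proof.* Every vector in a decomposition of $\Omega$ lies in $(\mathbb C^n)^{\otimes k}$. Let $\xi$ be such a unit vector, with marginals $\xi_a$, and put $X=\Gamma^{\otimes k}\xi$. Its entanglement is
$$E(\xi)=k\ln N-\tau(XX^\dagger\ln XX^\dagger).$$

Consider the analytic function $\Phi(\zeta)=\Gamma^{\otimes k}T^\zeta\xi$. For real $t$ the matrix $T^{it}$ is unitary. Therefore $\|\Phi(it)\|_2=1$, and $\|\Phi(1+it)\|_4^4\le m_k$ by Lemma 4. The three-lines theorem for Schatten norms [20] gives
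$$\ln\|\Phi(\theta)\|_{p(\theta)}\le\frac\theta4\ln m_k,\qquad \frac1{p(\theta)}=\frac{1-\theta}2+\frac\theta4,\qquad 0\le\theta\le1.$$
Both sides vanish at $\theta=0$, where $p=2$ and $p'=1$. The function $(Y,p)\mapsto\tau|Y|^p$ is continuously differentiable for $p>1$, so we may compare derivatives:
$$\tfrac14\tau(XX^\dagger\ln XX^\dagger)+\langle\xi,(\ln T)\xi\rangle\le\tfrac14\ln m_k .$$

The inequality $\ln(1-\beta y)\le y\ln(1-\beta)$ holds for $y=1$ and for all $y\le0$, hence on the spectrum of $H_a$. It follows that
$$E(\xi)\ge\sum_a\Big[\ln\frac N2+\ln(1-2\beta_a^2)-2\ln(1-\beta_a)\operatorname{Tr}\xi_aH_a\Big].$$
The right-hand side is affine in the marginals. So the same bound holds for $E_F(\Omega)$, with $\rho_a$ in place of $\xi_a$. If $d(\rho_a)=0$, take $\beta_a=0$. Otherwise take the supremum over $H_a$ by Lemma 2, and then the maximum over $\beta_a$. ∎

For $d$ close to $1$ a better bound can be derived from two results of Adesso and Fang [9, Theorems 1 and 2]. Write $S[Y]$ for the entropy of $YY^\dagger/\operatorname{Tr}YY^\dagger$.

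* **(A)** For a state of two pairs, the first of which is a pair of qubits, $E_F$ is at least the sum of the $E_F$ of the two marginals.
* **(B)** If $Y=(Y_{ij})$ is a $2\times2$ block matrix and $p_{ij}=\operatorname{Tr}Y_{ij}Y_{ij}^\dagger/\operatorname{Tr}YY^\dagger$, then $S[Y]\ge S[(\sqrt{p_{ij}})]+\sum p_{ij}S[Y_{ij}]$.

We also use the expansion $W(d)=\ln2-\sum_{j\ge1}(1-d^2)^j/(2j(2j-1))$. It shows that $W'(1)=1$ and, with convexity, that
$$0\le W(d)-(\ln2-1+d)\le\tfrac12(1-d)^2. \tag{10}$$

**Lemma 5.** Let $n\ge3$ and $H\in\mathcal H_n$. Suppose a state $\Omega$ of two pairs has first marginal $\rho$ on the Clifford space and an arbitrary second marginal $\omega$. Then
$$E_F(\Omega)\ge\ln N-1+\operatorname{Tr}\rho H+E_F(\omega).$$

*Proof.* By convexity of $E_F$ it suffices to treat a pure state $\xi$, with coefficient matrix $Y$. A real orthogonal change of the basis of $\mathbb C^n$ preserves (2), and by a local unitary we may always arrange $\Gamma_1=I$.

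For $n=3,4$, the matrices $\Gamma_j$ are simultaneously direct sums of $N/2$ Clifford families of size $2$. Thus $Y$ is a direct sum of $N/2$ blocks of equal norm, each describing a pure state with marginals $\rho$ and $\omega$. By (A) and (5),
$$S[Y]\ge\ln(N/2)+W(d(\rho))+E_F(\omega).$$
The claim follows from (10) and Lemma 2.

Let $n\ge5$, and assume the lemma for $n-2$. Since $\bar H=H^{-1}$, complex conjugation exchanges eigenvectors with reciprocal eigenvalues. We can therefore choose a real orthonormal basis with
$$He_1=e_1,\qquad Hf_\pm=-\lambda^{\pm1}f_\pm,\qquad f_\pm=(e_{n-1}\pm ie_n)/\sqrt2,$$
for some $\lambda>0$. The restriction $H'$ of $H$ to the first $n-2$ coordinates belongs to $\mathcal H_{n-2}$ and commutes with $J=\operatorname{diag}(1,-1,\dots,-1)$.

With Pauli matrices $\sigma_x,\sigma_y,\sigma_z$, we may write
$$\Gamma_{n-1}=i\sigma_x\otimes I,\qquad\Gamma_n=i\sigma_y\otimes I,\qquad\Gamma_j=\sigma_z\otimes\Gamma_j'\quad(2\le j\le n-2).$$
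Here $\Gamma'_1=I,\Gamma'_2,\dots,\Gamma'_{n-2}$ is a Clifford family of size $N/2$.

Decompose $\xi=f_+\otimes U_++f_-\otimes U_-+\xi'$, and put $u_\pm=|U_\pm|$ and $w=|\xi'|^2=1-u_+^2-u_-^2$. Let $\rho'$ be the reduced matrix of $\xi'$, of trace $w$. The off-diagonal blocks of $Y$ are proportional to $I_{N/2}\otimes U_\pm$ and have weights $u_\pm^2$. The diagonal blocks represent $\xi'$ and $(J\otimes I)\xi'$ in the smaller Clifford space, each with weight $w/2$. By (10),
$$S[(\sqrt{p_{ij}})]=W(|w-2u_+u_-|)\ge\ln2-1+w-2u_+u_- .$$

Now apply (B), and use the induction hypothesis on the diagonal blocks. The second marginals of the four blocks average to $\omega$, so
$$S[Y]\ge\ln N-1-2u_+u_-+\operatorname{Tr}\rho'H'+E_F(\omega).$$
Finally, $2u_+u_-\le\lambda u_+^2+\lambda^{-1}u_-^2=\operatorname{Tr}\rho'H'-\operatorname{Tr}\rho H$. ∎

**Theorem 3.** Let $\rho$ be a state on a Clifford space with $n\ge5$, and put $d=d(\rho)$. Then
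$$\max\{L(d),\ \ln2-1+d\}\ \le\ E_C(\rho)-\ln\frac N2\ \le\ W(d). \tag{11}$$
In particular:

1. If $d=0$, then $E_C(\rho)=E_F(\rho)=\ln(N/2)$. If $d>0$, then $E_C(\rho)>\ln(N/2)$.
2. $E_F(\rho)-E_C(\rho)\le\frac12(1-d)^2$.
3. $E_F(\rho)-E_C(\rho)<\frac18\ln2$.

*Proof.* The upper bound in (11) is (5). Theorem 2, applied to $\rho^{\otimes k}$, gives the lower bound $L(d)$. For $d>0$, applying Lemma 5 $k$ times and using Lemma 2 gives the lower bound $\ln2-1+d$. For $d=0$ that bound is negative and is implied by the first. Statement 1 follows from (11), and statement 2 from (11) and (10).

For statement 3 we use three affine lower bounds $\ell(d)$, the middle one coming from $\beta=\frac14$. Since $W-\ell$ is convex, it is largest at an endpoint of each interval.

| Interval | $\ell(d)$ | Upper bounds for $W-\ell$ at the endpoints |
|---|---|---|
| $[0,\frac14]$ | $0$ | $0,\ \ 0.082$ |
| $[\frac14,\frac25]$ | $\ln\frac78+2d\ln\frac43$ | $0.072,\ \ 0.077$ |
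| $[\frac25,1]$ | $\ln2-1+d$ | $0.081,\ \ 0$ |

All entries are smaller than $\frac18\ln2=0.0866\ldots$ ∎

By Theorem 1, Theorem 3 applies to every $d$-computable space of dimension at least five with $[\,\cdot\,]\not\equiv0$. This includes the spaces constructed in [13].

The states with $d(\rho)=0$ form a convex set. It contains every real $\rho$ whose largest eigenvalue $\lambda_{\max}$ is at most $\frac12$. It also contains every $\rho$ with $2\lambda_{\max}^2\le\operatorname{Tr}\rho\bar\rho$, because $\sigma_1\le\lambda_{\max}$ and $\sum\sigma_j^2=\operatorname{Tr}\rho\bar\rho$. In particular it contains a neighbourhood of $I/n$.

## 3 Remarks and conclusions

Let $n\ge5$. When $d(\rho)=0$, the cost does not depend on the allowed error. By Lemma 2, a single copy can be prepared exactly from a maximally entangled state of rank $N/2$. Conversely, Lemma 4 with $\beta_a=0$ shows that every unit vector in $(\mathbb C^n)^{\otimes k}$ has a reduced state of purity at most $(2/N)^k$. Its $M$ largest Schmidt probabilities therefore sum to at most $\sqrt{M(2/N)^k}$. Consequently, any state prepared by local operations and classical communication from Schmidt rank $M$ has squared fidelity at most $\sqrt{M(2/N)^k}$ with $\rho^{\otimes k}$. This decays exponentially at every rate below $\ln(N/2)$.

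The results also apply to the channel
$$\mathcal N(\rho)=\frac1N\sum_{i,j}\rho_{ij}\Gamma_i\Gamma_j^\dagger .$$
Taking for $F$ in Lemma 3 a rescaled Stinespring isometry shows that the maximal output purity of $\mathcal N$ is multiplicative with that of every other channel. The inputs $(e_1\pm ie_2)/\sqrt2$ have orthogonal outputs. On the other hand, by the purity bound and the Cauchy–Schwarz inequality, a code with $M$ messages and $k$ uses succeeds with average probability at most $\sqrt{2^k/M}$. So the classical capacity of $\mathcal N$ is exactly one bit for all $N$, with a strong converse.

It is essential that Lemma 3 uses superpositions of the coefficients $X_i$. Take six anticommuting Hermitian involutions $\Gamma_i$ of size $8$, and let
$$X=\frac1{\sqrt6}\sum_i\Gamma_i\otimes\Gamma_i .$$
The summands commute, and their joint eigenvalues are uniformly distributed on $\{\pm1\}^6$. This gives $S[X]=4\ln2+\frac58\ln3$. An inequality in a fixed basis, of the kind proved in [10] for two summands, would give $S[X]\ge\ln4+\ln8=5\ln2$. That is false, since $3^5<2^8$. The largest Schmidt probability of this state is $6/64>(1/4)^2$, so the purity cannot be replaced by the largest eigenvalue either.

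To summarize, the $d$-computable spaces with a nonzero concurrence form are subspaces of Clifford spaces. With at least five generators, the formula (5) gives the entanglement cost exactly at zero concurrence, to first order near maximal concurrence, and within $1/8$ ebit for every state and every dimension. Whether it is exact for all $0<d<1$ remains open.

## References

[1] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A 54, 3824 (1996).

[2] W. K. Wootters, Phys. Rev. Lett. 80, 2245 (1998).

[3] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A 34, 6891 (2001).

[4] P. W. Shor, Commun. Math. Phys. 246, 453 (2004); M. B. Hastings, Nature Phys. 5, 255 (2009).

[5] G. Vidal, W. Dür and J. I. Cirac, Phys. Rev. Lett. 89, 027901 (2002).

[6] K. Matsumoto and F. Yura, J. Phys. A 37, L167 (2004).

[7] K. Fang, *Entanglement cost of quantum depolarization*, arXiv:2610.00187.

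[8] D.-D. Dong, X.-K. Song, L. Ye, G. Adesso and D. Wang, *Entanglement cost of an arbitrary state of two qubits*, arXiv:2611.40180; D. Lin, *Entanglement cost of every two-qubit state*, Hexagon 2612.00490.

[9] G. Adesso and K. Fang, *Entanglement cost of all qubit–qudit states*, arXiv:2612.26557; see also D. Goel, *One local qubit forces universal additivity and single-letter classical capacities*, Zenodo (2026).

[10] G. Zhen and X. Wang, *Strong additivity of minimum output von Neumann entropy for all qubit-input channels*, arXiv:2612.35180.

[11] Ximing Wang, *The antisymmetric Werner state costs one ebit in every dimension*, public manuscript (2026), as cited in [10].

[12] S.-M. Fei, J. Jost, X. Li-Jost and G.-F. Wang, *Entanglement of formation for a class of quantum states*, arXiv:quant-ph/0304095.

[13] S.-M. Fei and X. Li-Jost, *A class of special matrices and quantum entanglement*, arXiv:quant-ph/0405078.

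[14] M. Christandl, N. Schuch and A. Winter, Commun. Math. Phys. 311, 397 (2012).

[15] U. Haagerup and M. Musat, J. Funct. Anal. 250, 588 (2007).

[16] L. Gross, Amer. J. Math. 97, 1061 (1975).

[17] L. A. Harris, *Bounded symmetric homogeneous domains in infinite dimensional spaces*, Lecture Notes in Math. 364, Springer (1974).

[18] J. F. Adams, P. D. Lax and R. S. Phillips, Proc. Amer. Math. Soc. 16, 318 (1965).

[19] A. Uhlmann, Phys. Rev. A 62, 032307 (2000).

[20] S. Beigi, J. Math. Phys. 54, 122202 (2013).
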